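\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,enumerate,tikz,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cory}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ques}[theo]{Question}

\DeclareMathOperator{\si}{SI}
\DeclareMathOperator{\inv}{inv}
\newcommand{\ww}{\mathsf w}

\title{A short proof of the self-intersection bounds\\ for curves in the doubly-punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chas and Phillips proved that a free homotopy class of word length $L\ge2$ in the doubly-punctured plane has self-intersection number at most $L^2/4+L/2-1$, and found the extremal classes for even $L$. We give a short, self-contained proof, based on one drawing of the curve and a count of lattice points in a triangle. The argument gives more: among classes with $\alpha$ letters $a^{\pm1}$ and $\beta$ letters $b^{\pm1}$, the maximum is exactly $\alpha\beta+\gcd(\alpha,\beta)-1$, and exactly two classes attain it. For odd $L$ this yields the maximum $(L^2-1)/4$ conjectured by Chas and Phillips, together with all the extremal classes. There are eight of them if $3$ divides $L$, and four otherwise. We also give a brief proof of their sharp lower bound.
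\end{abstract}

\section{Introduction}

Let $P$ be the plane with two points removed, that is, the interior of a pair of pants. The group $\pi_1P$ is freely generated by loops $a$ and $b$ around the two points, oriented so that $ab$ is homotopic to a large circle. Write $A=a^{-1}$ and $B=b^{-1}$. Nontrivial free homotopy classes of closed curves in $P$ correspond to nonempty \emph{reduced cyclic words} in $a,A,b,B$: words read around a circle, with no letter next to its inverse. The \emph{length} $L$ of such a word $w$ is its number of letters. Its \emph{self-intersection number} $\si(w)$ is the least number of double points of a general-position curve in its class.

Our aim is a simple proof of the main theorem of \cite{cp}.

\begin{theo}[Chas--Phillips]\label{main}\leavevmode
\begin{enumerate}[(1)]
\item Every reduced cyclic word $w$ of length $L\ge2$ has $\si(w)\le L^2/4+L/2-1$.
\item For even $L\ge4$, equality holds exactly for $(aB)^{L/2}$ and $(Ab)^{L/2}$. For $L=2$ it holds exactly for $aa$, $AA$, $bb$, $BB$, $aB$ and $Ab$.
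\item For every odd $L$, some word $w$ of length $L$ has $\si(w)\ge(L^2-1)/4$.
\end{enumerate}
\end{theo}

The restriction $L\ge 2$ is implicit in \cite{cp}; for $L=1$ the expression in (1) is negative. The proof becomes easier if the two generators are counted separately.

\begin{defi}\label{balanced}
A word has \emph{type} $(\alpha,\beta)$ if it has $\alpha$ letters from $\{a,A\}$ and $\beta$ letters from $\{b,B\}$. Throughout, $L=\alpha+\beta\ge1$ and $g=\gcd(\alpha,\beta)$; in particular $g=L$ when $\alpha\beta=0$. For $i\in\mathbb Z$ put
\[
\varepsilon_i=\lfloor i\beta/L\rfloor-\lfloor (i-1)\beta/L\rfloor\in\{0,1\}.
\]
The \emph{balanced word} $w_{\alpha,\beta}$ is the cyclic word of length $L$ whose $i$th letter is $a$ if $\varepsilon_i=0$ and $B$ if $\varepsilon_i=1$. Its \emph{mirror image} is obtained by writing $A$ for $a$ and $b$ for $B$. Both have type $(\alpha,\beta)$.
\end{defi}

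For example, $w_{n,n}=(aB)^n$, $w_{n+1,n}=a(aB)^n$ and $w_{n,n+1}=(aB)^nB$.

\begin{theo}\label{type}
Every reduced cyclic word $w$ of type $(\alpha,\beta)$ satisfies
\[
\si(w)\le\alpha\beta+g-1 .
\]
Equality holds exactly for $w_{\alpha,\beta}$ and its mirror image.
\end{theo}

Maximizing over $\alpha+\beta=L$ gives Theorem~\ref{main}, and also the complete answer for odd length.

\begin{cory}\label{odd}
For $L=2n+1$, the largest self-intersection number of a word of length $L$ is $(L^2-1)/4$. It is attained exactly by the four words
\[
a(aB)^n,\qquad (aB)^nB,\qquad A(Ab)^n,\qquad (Ab)^nb
\]
and, if $3$ divides $L$, by the cubes of the corresponding four words of length $L/3$.
\end{cory}

\begin{rem}
This maximum is conjectured in \cite{cp}. The conjecture, as stated in the arXiv version, lists only the first four words as extremal, so the cubes must be added to it. For instance $\si(aaa)=2$ and $\si((aaB)^3)=20$.
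\end{rem}

For completeness we also reprove the lower bound of \cite{cp}. The preceding results do not depend on it.

\begin{theo}[Chas--Phillips]\label{lower}
Every reduced cyclic word $w$ of type $(\alpha,\beta)$ satisfies $\si(w)\ge\max(\alpha,\beta)-1\ge\lceil L/2\rceil-1$. The words $(ab)^n$ and $a(ab)^n$ have $\si(w)=\lceil L/2\rceil-1$, as do their images under the exchanges $a\leftrightarrow A,\ b\leftrightarrow B$ and $a\leftrightarrow B,\ A\leftrightarrow b$.
\end{theo}

\subsection{Related results and a question}

In \cite{cp} the upper bound is reached in stages. A word with $n$ blocks $a^pb^q$ is shrunk to a skeleton with all exponents $\pm1$. The crossings of the skeleton are estimated in three cases, bands are inserted to restore the exponents, and the resulting weighted sum is averaged over cyclic permutations. Part (3) of Theorem~\ref{main} is proved separately, using the bigon criterion of Hass and Scott \cite{hs}. Further arguments give the odd-length upper bound when $L>3n$, when $n$ is prime, and when $n$ is a power of $2$.

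We keep two ideas from \cite{cp}: laying out the curve in the order of the word with one long closing segment, and choosing where the word begins. Our drawing treats all letters alike, so it needs no skeletons, bands or separate cases. A single count of sign changes then proves sharpness for both parities, proper powers included, without the bigon criterion.

Diop and Gaye \cite{dg} proved that a primitive non-simple class with $n$ blocks has $\si(w)\le n(L-n)$, by classifying pairs of lifts of a geodesic in the Bowen--Series coding. The bound $(L^2-1)/4$ for primitive classes of odd length is due to them. The inequality of Theorem~\ref{type} could also be deduced from their bound and the standard formula for the self-intersection number of a power. What is new here is the proof and, to our knowledge, the description of equality for every type. Lower bounds in terms of a more symmetric notion of length appear in \cite{cmp}.

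Our tools are classical, and we prove what we need of them for Theorem~\ref{type}. The choice of starting point is the one in the cycle lemma \cite{dm}. The words $w_{\alpha,\beta}$ are powers of Christoffel words, and we use their well-known balance property \cite[Chapter 2]{lo}. Viewing words in $a,B$ as closed braids is familiar from Lorenz knots \cite{bw}. Lemma~\ref{chords} is the standard reduction of a curve to chords; compare \cite{ar}.

\begin{ques}
Is there a formula like that of Theorem~\ref{type} for the plane with three or more punctures, when the number of occurrences of each generator is prescribed?
\end{ques}

\section{A cylindrical model}\label{model}

If $p,q\in\mathbb C$ are the two removed points, the map $z\mapsto\frac1\pi\log\frac{z-p}{z-q}$ identifies $P$ with the cylinder
\[
\{(x,y):x\in\mathbb R,\ y\in\mathbb R/2\mathbb Z\}
\]
punctured at $(0,0)$. Call the line $y=0$ the \emph{axis} and the line $y=\pm1$ the \emph{seam}. The complement of the axis is simply connected, and the class of a curve is found by recording its crossings of the axis:
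\[
\begin{array}{c|cc}
&\text{left of the puncture}&\text{right of the puncture}\\ \hline
\text{upward}&a&B\\
\text{downward}&A&b
\end{array}
\]
Accordingly we speak of \emph{left}, \emph{right}, \emph{upward} and \emph{downward} letters. The reflection $y\mapsto-y$ shows that $w_{\alpha,\beta}$ and its mirror image have the same self-intersection number.

\subsection{Drawing a word}

A \emph{linear form} $\ww=r_1\dots r_L$ of a cyclic word $w$ is obtained by choosing a first letter. An \emph{inversion} of $\ww$ is a pair $i<j$ such that $r_i$ is a right letter and $r_j$ is a left letter. Let $\inv(\ww)$ be the number of inversions.

\begin{prop}\label{draw}
For every linear form $\ww$ of $w$,
\[
\si(w)\le 2\inv(\ww)+L-1 .
\]
The inequality is strict if $w$ has both upward and downward letters.
\end{prop}

\begin{proof}
(See Figure~\ref{fig}.) For $0\le i\le L$ let $p_i$ be the point of the seam with $x=i$. Put $t_i=i-L-1$ if $r_i$ is a left letter, and $t_i=i$ if it is a right letter. Join $p_{i-1}$ to $p_i$ by the broken line
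\[
e_i:\quad (i-1,\mp1)\longrightarrow(t_i,0)\longrightarrow(i,\pm1),
\]
with the upper signs if $r_i$ is upward and the lower signs if it is downward. Follow $e_1,\dots,e_L$ and return from $p_L$ to $p_0$ along the seam. This closed curve represents $w$.

Its double points on the seam are the $L-1$ points $p_1,\dots,p_{L-1}$. To find the others, let $i<j$. In each of the two halves $-1\le y\le0$ and $0\le y\le1$, the paths $e_i$ and $e_j$ have one straight segment each. The seam end of the first has $x\le i$, and that of the second has $x\ge j-1\ge i$. So these segments can meet off the seam only if $t_i>t_j$, that is, only if $i<j$ is an inversion. Hence there are at most $2\inv(\ww)$ crossings off the seam. There are no triple points, since each such crossing involves one left and one right letter.

If $r_i$ and $r_{i+1}$ have the same direction, the curve crosses itself at $p_i$. If they have opposite directions, then $e_ie_{i+1}$ only touches the seam at $p_i$, and rounding that corner removes the double point.
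\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=1.15,yscale=1.8]
\draw[dashed,gray] (-4.6,1)--(4.6,1) node[right,black]{\small seam};
\draw[dashed,gray] (-4.6,-1)--(4.6,-1) node[right,black]{\small seam};
\draw[dotted] (-4.6,0)--(4.6,0) node[right]{\small axis};
\draw[thick] (0,-1)--(-4,0)--(1,1);
\draw[thick] (1,-1)--(2,0)--(2,1);
\draw[thick] (2,-1)--(-2,0)--(3,1);
\draw[thick] (3,-1)--(4,0)--(4,1);
\draw[very thick,->] (4,1)--(0,1);
\node[circle,draw,fill=white,inner sep=2pt] at (0,0) {};
\foreach \x/\y in {1/1,2/1,3/1,2/0.8,1.2/-0.8}
  \node[circle,fill,inner sep=1.6pt] at (\x,\y) {};
\foreach \k in {0,1,2,3,4}{
  \node[above] at (\k,1) {\small $p_{\k}$};
  \node[below] at (\k,-1) {\small $p_{\k}$};}
\node[above left] at (-4,0) {$e_1$};
\node[above right] at (2,0) {$e_2$};
\node[above left] at (-2,0) {$e_3$};
\node[above left] at (4,0) {$e_4$};
\end{tikzpicture}
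\caption{The drawing of $aBaB$. The top and bottom lines are identified, and the small circle is the puncture. Three double points lie on the seam, and the single inversion gives two more.}\label{fig}
\end{figure}

\subsection{Choosing the first letter}

Call a linear word of type $(\alpha,\beta)$ \emph{low} if $\alpha v\le\beta u$ whenever one of its prefixes has type $(u,v)$. Every cyclic word has a low linear form. Indeed, give left letters the weight $\beta$ and right letters the weight $-\alpha$. The total weight is zero, so if we start just after a place where the running total is smallest, every prefix has nonnegative weight.

\begin{prop}\label{count}
A low word $\ww$ of type $(\alpha,\beta)$ satisfies
\[
2\inv(\ww)\le\alpha\beta+g-L .
\]
If equality holds, the positions of its left and right letters are determined by $\alpha$ and $\beta$.
\end{prop}

\begin{proof}
This is clear if $\alpha\beta=0$. Otherwise, the interior of the rectangle $[0,\alpha]\times[0,\beta]$ contains $(\alpha-1)(\beta-1)$ lattice points $(u,v)$, of which $g-1$ lie on the diagonal $\alpha v=\beta u$. Let $T$ be the set of interior lattice points with $\alpha v\le\beta u$. By the central symmetry of the rectangle,
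\[
2|T|=(\alpha-1)(\beta-1)+g-1=\alpha\beta+g-L .
\]
Label an inversion by $(u,v)$ if it consists of the $v$th right letter and the $(u+1)$st left letter. The prefix preceding that left letter has $u$ left letters and at least $v$ right letters, so $\alpha v\le\beta u$. Since $v>0$ and $u<\alpha$, it follows that $(u,v)\in T$. Thus $\inv(\ww)\le|T|$.

If equality holds, every point of $T$ is a label. The number of right letters before the $(u+1)$st left letter is then the number of points of $T$ with first coordinate $u$, and these numbers determine the positions.
\end{proof}

\section{Extremal words}\label{extremal}

\subsection{Balanced words; proof of Theorem~\ref{type}}

\begin{lem}\label{chords}
Every reduced cyclic word $w$ has a representative with $\si(w)$ double points, none of them on the axis, which is transverse to the axis and spells $w$ without cancellation.
\end{lem}

\begin{proof}
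Among the representatives transverse to the axis with $\si(w)$ double points, none on the axis, choose one that meets the axis least often. Cutting along the axis turns the cylinder into a strip and the curve into a family of arcs. Identify the strip with a round disc minus two boundary points, and replace each arc by the chord with the same ends, perturbing away any triple points. The class is unchanged. The number of double points does not grow, because two chords cross only if their ends interlace, and then the original arcs crossed too.

Suppose the word spelled has a cancelling pair. Then some chord $c$ has both ends on one edge of the strip and on one side of the puncture. Choose $c$ so that the interval $I$ of that edge between its ends is shortest, and let $m$ be the number of chord ends in the interior of $I$. No chord has two of these ends, so $c$ crosses $m$ chords. Push $c$ across $I$ until it runs just beyond the axis. It still crosses $m$ strands, and the curve meets the axis two fewer times. This contradicts our choice.
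\end{proof}

\begin{prop}\label{sharp}
$\si(w_{\alpha,\beta})\ge\alpha\beta+g-1$.
\end{prop}

\begin{proof}
Take a representative as in Lemma~\ref{chords}, and let $(x_i,0)$ be its $i$th crossing of the axis, with $i$ taken modulo $L$. The $x_i$ are distinct, with $x_i<0$ if $\varepsilon_i=0$ and $x_i>0$ if $\varepsilon_i=1$. All these crossings are upward, so the $i$th arc runs through the strip $0\le y\le2$ from $(x_i,0)$ to $(x_{i+1},2)$.

For $1\le k\le L-1$, let $N_k$ be the number of sign changes of the cyclic sequence $i\mapsto x_{i+k}-x_i$. A sign change between $i$ and $i+1$ forces arcs $i$ and $i+k$ to cross. Each pair of arcs corresponds to two pairs $(i,k)$, so
\[
2\si(w_{\alpha,\beta})\ge N_1+\dots+N_{L-1}.
\]
Let $D_k$ be the number of $i$ modulo $L$ with $\varepsilon_{i+k}\ne\varepsilon_i$. Counting ordered pairs of unequal letters gives $D_1+\dots+D_{L-1}=2\alpha\beta$.

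Fix $k$. We have $\varepsilon_{i+k}-\varepsilon_i=s_i-s_{i-1}$, where
\[
s_i=\lfloor(i+k)\beta/L\rfloor-\lfloor i\beta/L\rfloor\in\bigl\{\lfloor k\beta/L\rfloor,\lceil k\beta/L\rceil\bigr\}.
\]
As $s_i$ takes at most two values, the $D_k$ nonzero terms of the cyclic sequence $\varepsilon_{i+k}-\varepsilon_i$ alternate in sign. Each has the same sign as the corresponding $x_{i+k}-x_i$. Therefore $N_k\ge D_k$.

For $g-1$ values of $k$, the number $k\beta/L$ is an integer, so that $D_k=0$. For these we still have $N_k\ge2$, because the nonzero numbers $x_{i+k}-x_i$ add up to zero. Altogether, $2\si(w_{\alpha,\beta})\ge2\alpha\beta+2(g-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{type}]
Let $\ww$ be a low linear form of $w$. By Propositions~\ref{draw} and~\ref{count},
\[
\si(w)\le2\inv(\ww)+L-1\le\alpha\beta+g-1 .
\]
If equality holds throughout, the positions of the left and right letters of $\ww$ are determined, and its letters are all upward or all downward. So at most two words attain the bound. By Proposition~\ref{sharp}, $w_{\alpha,\beta}$ and its mirror image do.
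\end{proof}

\subsection{Even and odd length; proof of Theorem~\ref{main} and Corollary~\ref{odd}}

By Theorem~\ref{type}, it remains to maximize $M=\alpha\beta+g-1$ subject to $\alpha+\beta=L$. Put $d=|\alpha-\beta|$. If $d=0$, then $M=L^2/4+L/2-1$. If $d>0$, then $g$ divides $d$, so
\begin{equation}\label{square}
M\le\frac{L^2-d^2}{4}+d-1=\frac{L^2-(d-2)^2}{4},
\end{equation}
with equality exactly when $g=d$.

\begin{proof}[Proof of Theorem~\ref{main}]
If $L>2$, the right side of \eqref{square} is less than $L^2/4+L/2-1$. So the bound in (1) holds, and it is attained exactly by $w_{L/2,L/2}=(aB)^{L/2}$ and its mirror image, for $L$ even. If $L=2$, all three types have $M=1$, and their balanced words are $aa$, $aB$ and $BB$. With their mirror images these are the six words in (2). For (3), take $d=1$. Then $g=1$ and $M=(L^2-1)/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{odd}]
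Since $d$ is odd, \eqref{square} gives $M\le(L^2-1)/4$, with equality exactly when $g=d=1$ or $g=d=3$. The first case gives $w_{n+1,n}$, $w_{n,n+1}$ and their mirror images. The second means that $(\alpha,\beta)=(3\alpha',3\beta')$ with $|\alpha'-\beta'|=1$, and then $w_{\alpha,\beta}=(w_{\alpha',\beta'})^3$ by Definition~\ref{balanced}.
\end{proof}

\section{The minimum; proof of Theorem~\ref{lower}}

We count complementary regions; see \cite{an} for a related use of them to bound word length. We need one standard fact: in a thrice-punctured sphere, any two simple arcs joining the same two distinct punctures are isotopic \cite[Proposition 2.2]{fm}.

\begin{proof}[Proof of Theorem~\ref{lower}]
Complete the cylinder to a sphere by filling in the puncture and the two ends. By Euler's formula, a representative of $w$ with $s=\si(w)$ double points divides the sphere into $s+2$ regions. Take a shortest chain of adjacent regions from the puncture to the left end. It carries a simple arc between these two points which avoids the right end and crosses the curve at most $s+1$ times. This arc is isotopic to the left half of the axis. So some representative of $w$ spells a word with at most $s+1$ left letters, and since cancellation only removes letters, $\alpha\le s+1$. In the same way $\beta\le s+1$.

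For sharpness, draw $n$ concentric clockwise circles about the puncture, each spelling $ab$. If $L=2n+1$, add to their left an upward circle $x=\text{constant}$, spelling $a$. Neighboring circles run parallel near the left half of the axis. Splice each neighboring pair there with one crossing. The result is a curve $(ab)^n$ with $n-1$ double points, or a curve $a(ab)^n$ with $n$ double points. The reflections $y\mapsto-y$ and $x\mapsto-x$ give the remaining words.
\end{proof}

\end{document}
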